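# ON THE EXACT RENORMALIZATION GROUP FLOW OF OPERATOR CUTOFF REGULARIZATION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Operator cutoff regularization is extended from one loop to all loops by assigning $L$ canonical proper times to every $L$-loop graph. For any smearing function this gives an explicit, closed flow equation for a single functional. Its first term is the usual proper-time flow, and its solution reproduces the effective action to all orders of the loop expansion. With the smearing function that imitates a momentum cutoff, every order is finite and gauge invariant in an arbitrary background gauge field. We also show that the additional terms cannot be avoided: without them, no smearing function that regulates both the ultraviolet and the infrared gives the Wilson-Fisher scaling dimensions at order $\epsilon^2$.

## I. INTRODUCTION

A renormalization group (RG) equation describes how an action changes as fluctuations are included scale by scale [1]. Exact equations are available when the fluctuations are ordered by momentum [2], but this ordering is not gauge invariant. An invariant alternative is to order them by Schwinger's proper time $s$. Building on Oleszczuk [3], Liao [4] showed that inserting the smearing function

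$$\rho_k(s,\Lambda)=(4\pi s)^{d/2}\int_p' e^{-p^2s},\qquad \int_p'=\int_{k<|p|<\Lambda}\frac{d^dp}{(2\pi)^d},\tag{1.1}$$

into the proper-time integral reproduces the one-loop potential of a sharp momentum cutoff while keeping gauge symmetry. He also proposed replacing the bare fluctuation operator by the running one. For the full action this gives the proper-time flow

$$k\partial_k\Gamma_k=-\frac\hbar2\int_0^\infty\frac{ds}{s}\,(k\partial_k\rho_k)\,{\rm Tr}\big(e^{-s\Gamma_k''}-e^{-s\mathcal H_0}\big),\tag{1.2}$$

where $\mathcal H_0$ is the fluctuation operator at vanishing background.

The status of (1.2) beyond one loop has long been debated. Litim and Pawlowski [5] showed that it misses the two-loop effective action, and related it to exact background-field flows. Zappalà [6] found that its sharp version gives a wrong anomalous dimension $\eta$. It has nevertheless been argued to be exact for a Wilsonian action [7], and the universal two-loop coefficients have been recovered from it by treating the inner loop as local [6,8].

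The closest work to ours is that of Bonanno and Ferrero [9], which builds on Wetterich's study of field-dependent regulators [10]. They find that $\eta$ depends on the smearing profile, and they construct the two-loop terms that restore it. Their exact equation does not close on $\Gamma_k[\Phi]$, because it requires the dependence of the action on an independent bilocal kernel. In another direction, Bakr and Zhang [11] obtain finite multi-loop amplitudes at a fixed cutoff by bounding the proper time of every circuit from below.

In this paper we obtain three results.

1. For every smearing function, (1.2) has an explicit completion that closes on $\Gamma_k[\Phi]$ and is exact to all orders in $\hbar$. It is given by (3.3) for a sharp proper-time cutoff and by (3.7) in general.
2. The connection between (1.1) and the momentum cutoff extends to all loops, as the gauge invariant bound (4.2). For constant fields it is an identity on all daisy and superdaisy graphs.
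3. No admissible smearing function, monotonic or not, makes (1.2) itself reproduce the critical exponents at order $\epsilon^2$. This does not follow from tests of $\eta$, which can be passed by tuning the profile.

Sec. II defines the multi-loop operator cutoff, and Sec. III derives its flow. Sec. IV treats the momentum cutoff and gauge symmetry. Sec. V contains the third result and a check against the two-loop $\beta$ function. Sec. VI discusses the scope of the results.

## II. OPERATOR CUTOFF BEYOND ONE LOOP

Let $S[\Phi]$ be a smooth action for real bosonic fields, and let $\mathcal H=S''$. In this section and the next there are finitely many degrees of freedom, as on a lattice, and series in $\hbar$ are formal. Whenever a proper-time integral extends to infinity we assume $\mathcal H,\mathcal H_0>0$.

A graph $G$ will be connected and bridgeless, that is, one-particle irreducible. It has edge set $E$, loop number $L$ and symmetry factor $|{\rm Aut}\,G|$. Its amplitude $A_G[S](s)$ is obtained by placing $-S^{(n)}$ on each $n$-valent vertex and $e^{-s_e\mathcal H}$ on each edge, and contracting all indices.

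By a *weight* we mean a bounded function $a(G,s)$ that is unchanged by relabeling the graph, or by subdividing an edge at fixed total length. On a circle it depends only on the circumference, and we write it as $a(s)$. Define

$$T_aS=S-\frac\hbar2\int_0^\infty\frac{ds}s\,a(s)\,{\rm Tr}\big(e^{-s\mathcal H}-e^{-s\mathcal H_0}\big)-{\sum_G}'\frac{\hbar^L}{|{\rm Aut}\,G|}\int d^Es\;a(G,s)\,A_G[S](s).\tag{2.1}$$

The prime restricts the sum to graphs whose vertices are all at least trivalent. For $a=1$, (2.1) is the loop expansion of the effective action [12].

### a. loop times

We first decide which proper times the smearing function should act on. The decomposition used below is known in combinatorics as the principal partition, and is analogous to the Harder-Narasimhan filtration [13]. We prove the properties we need.

For a set of edges $\gamma$, let $L(\gamma)$ be its loop number and $s(\gamma)=\sum_{e\in\gamma}s_e$, with all $s_e>0$. Put

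$$f_t(\gamma)=tL(\gamma)-s(\gamma),\qquad h_G(t)=\max_{\gamma\subseteq E}f_t(\gamma).\tag{2.2}$$

The function $h_G$ is convex and piecewise linear, with integer slopes. It vanishes for small $t$. For large $t$ it equals $tL-s(E)$, since every proper subset of $E$ has fewer loops. Hence

$$h_G(t)=\sum_{i=1}^L\max(t-\tau_i,0),\qquad 0<\tau_1\le\dots\le\tau_L,\qquad\sum_i\tau_i=s(E).\tag{2.3}$$

We call the $\tau_i$ the *loop times* of $(G,s)$. They do not depend on a momentum routing. Deleting a bridge of $\gamma$ increases $f_t$, so every maximizer is bridgeless, and the $\tau_i$ are unchanged by subdivision. For graphs that are disjoint or share a single vertex, $h$ is additive.

The loop time of a circle is its circumference. For the sunset graph with longest edge $s_3$,

$$(\tau_1,\tau_2)=\begin{cases}(s_1+s_2,\;s_3),&s_3>s_1+s_2,\\[2pt] \big(\tfrac12s(E),\;\tfrac12s(E)\big),&s_3\le s_1+s_2.\end{cases}\tag{2.4}$$

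Let $G/\gamma$ be the graph obtained by shrinking each component of $\gamma$ to a point.

**(A)** *For each $t>0$ there is exactly one bridgeless $\gamma\subseteq E$ such that all loop times of $\gamma$ are $\le t$ and all loop times of $G/\gamma$ are $>t$. Together, these are the loop times of $G$.*

The cycle spaces of $\gamma$ and $\delta$ both lie in that of $\gamma\cup\delta$, and they intersect in that of $\gamma\cap\delta$. Therefore

$$f_t(\gamma)+f_t(\delta)\le f_t(\gamma\cup\delta)+f_t(\gamma\cap\delta).\tag{2.5}$$

So a union of maximizers is a maximizer, and there is a largest one, $\gamma_t$. By (2.3) and $L_{G/\gamma}(\delta)=L(\gamma\cup\delta)-L(\gamma)$, the two conditions in (A) are equivalent to:

(i) no subset of $\gamma$ has a larger $f_t$;

(ii) every proper superset of $\gamma$ has a strictly smaller $f_t$.

Both hold for $\gamma_t$. Conversely, if they hold for $\gamma$, then (2.5) gives $f_t(\delta)\le f_t(\delta\cup\gamma)\le f_t(\gamma)$ for every $\delta$. The last inequality is strict unless $\delta\subseteq\gamma$, so $\gamma=\gamma_t$.

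Condition (i) persists for $t'\ge t$, so by (2.5) the maximum of $f_{t'}$ is attained on a superset of $\gamma$. Condition (ii) persists for $t'\le t$, and the maximum is then attained on a subset. In both cases $h_G(t')=h_\gamma(t')+h_{G/\gamma}(t')$, which proves (A).

**(B)** *All loop times equal $t$ if and only if $s/t$ lies in the polytope*

$$P_G=\{\sigma:\ \sigma(\gamma)\ge L(\gamma)\ \text{for all }\gamma\subseteq E,\quad\sigma(E)=L\}.\tag{2.6}$$

Indeed, both statements say that $h_G(t)=0$ and $s(E)=tL$. By Edmonds' theorem [14], $P_G$ is the convex hull of the indicator vectors of the complements of spanning trees. It is thus the Newton polytope of the Symanzik polynomial

$$U_G(s)=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}s_e ,$$

familiar from bounds on Feynman integrals [15].

**(C)** *The loop times obey $\prod_i\tau_i\le U_G(s)$.*

The polynomial $U_G$ is the determinant of the quadratic form in the loop momenta. This form is nonnegative and linear in $s$, so $U_G^{1/L}$ is concave by Minkowski's determinant inequality. Since $U_G=1$ at the vertices of $P_G$, we have $U_G\ge1$ on all of $P_G$. This proves (C) when the loop times are equal.

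In general, a spanning forest of $\gamma$ and a spanning tree of $G/\gamma$ combine into a spanning tree of $G$, so

$$U_G\ge U_\gamma\,U_{G/\gamma}.\tag{2.7}$$

Applying (A) with $t=\tau_1$ and using induction on $L$ completes the proof.

The multi-loop operator cutoff is now defined by one smearing factor for each loop:

$$\chi_k(G,s)=\prod_{i=1}^L\rho_k(\tau_i),\qquad\Gamma_k=T_{\chi_k}S.\tag{2.8}$$

At one loop this is the prescription of [3,4].

### b. composition of weights

The maps (2.1) compose according to

$$T_b(T_aS)=T_{a*b}S,\qquad(a*b)(G)=\sum_{\gamma\ \rm bridgeless}a(\gamma)\,b(G/\gamma).\tag{2.9}$$

Here $a(\gamma)$ is the product over the components of $\gamma$, a single point has weight one, and $\gamma=\emptyset$ and $\gamma=E$ are included. This is the convolution of the core Hopf algebra [16], with edge lengths carried along.

To prove (2.9), fix a configuration $\Phi_*$, put $K=\mathcal H(\Phi_*)$, and write $S=\frac12\Phi K\Phi+S_I$. Expanding $e^{-s\mathcal H}$ in powers of $S_I''$ subdivides each edge by two-valent vertices and leaves the weight unchanged. For the trace,

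$$\frac1{2s}{\rm Tr}\big(e^{-s\mathcal H}-e^{-sK}\big)=\sum_{n\ge1}\frac1{2n}\int d^ns\;\delta\Big(s-\sum_js_j\Big)\,{\rm Tr}\prod_{j=1}^n\big(-S_I''e^{-s_jK}\big),\tag{2.10}$$

and $2n$ is the symmetry factor of the $n$-gon. Up to a constant, therefore,

$$T_aS=\tfrac12\Phi K\Phi-\sum_G\frac{\hbar^L}{|{\rm Aut}\,G|}\int d^Es\;a(G,s)\,A^K_G[S_I](s).\tag{2.11}$$

The edges now carry $e^{-s_eK}$, two-valent vertices are allowed, and the single point contributes $A^K=-S_I$. Only finitely many graphs occur at each order in $\hbar$ and $\Phi-\Phi_*$. The omitted constant is linear in $a(s)$. It is consistent with (2.9) because $a*b=a+b$ on a circle.

Now apply $T_b$ to (2.11). Each vertex of an outer graph $\bar G$ is replaced by a graph from (2.11). Since $K$ is field independent, the derivatives at that vertex attach its half-edges to the vertices of the inserted graph in all possible ways. The result is a graph $G$ with a bridgeless subgraph $\gamma$ such that $G/\gamma=\bar G$. Every such pair arises, and the loop numbers add.

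The automorphisms of $\bar G$ and of the inserted graphs act on the possible insertions. Their orbits are the isomorphism classes of pairs $(G,\gamma)$, and their stabilizers are the groups ${\rm Aut}(G,\gamma)$. Each class therefore has coefficient $1/|{\rm Aut}(G,\gamma)|$. Summing over all $\gamma\subseteq E$ with coefficient $1/|{\rm Aut}\,G|$ gives the same result, which proves (2.9).

## III. OPERATOR CUTOFF AND EXACT FLOW EQUATIONS

### a. sharp smearing function

Let $\chi_{t_0,t}$ equal one if all loop times lie in $(t_0,t]$, and zero otherwise. Here $t=k^{-2}$ and $t_0=\Lambda^{-2}\ge0$. By (A), only $\gamma_t$ can contribute to the convolution of two adjacent intervals, and

$$\chi_{t_0,t}*\chi_{t,t'}=\chi_{t_0,t'}.\tag{3.1}$$

With $\Gamma_t=T_{\chi_{t_0,t}}S$, eq. (2.9) then gives an exact blocking step,

$$\Gamma_{t'}=T_{\chi_{t,t'}}\Gamma_t.\tag{3.2}$$

Take $t'=t+\Delta t$. If the loop times are not all equal, (A) supplies a nonempty proper subgraph $\gamma$ for which $s(\gamma)$ and $s(E\setminus\gamma)$ are separately confined to intervals of width $O(\Delta t)$. This region has volume $O(\Delta t^2)$ and drops out of the derivative.

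If the loop times all equal $\tau$, then $s=\tau\sigma$ with $\sigma\in P_G$ by (B). The measure is $d^Es=L\tau^{|E|-1}d\tau\,d\sigma$, where $d\sigma=\delta(L-\sigma(E))\,d^E\sigma$. Letting $\Delta t\to0$, we obtain

$$\boxed{\;t\partial_t\Gamma_t=-\frac\hbar2{\rm Tr}\big(e^{-t\Gamma_t''}-e^{-t\mathcal H_0}\big)-{\sum_G}'\frac{\hbar^L\,L\,t^{|E|}}{|{\rm Aut}\,G|}\int_{P_G}d\sigma\;A_G[\Gamma_t](t\sigma).\;}\tag{3.3}$$

All vertices and heat kernels in the graphs are those of the running action.

At order $\hbar^n$ the right-hand side involves only lower orders of $\Gamma_t$. The solution with $\Gamma_{t_0}=S$ is therefore unique, and it is $T_{\chi_{t_0,t}}S$. For $t_0=0$ and $t\to\infty$ the weight tends to one. By dominated convergence, $\Gamma_t$ tends to the full effective action at every order. If (3.3) is truncated at $n$ loops, it remains exact through $\hbar^n$.

Suppose $G$ consists of two pieces joined at a vertex. Then (2.6) fixes $\sigma(\gamma)$ on each piece, so $P_G$ has zero measure and $G$ does not contribute. At two loops only the sunset remains, and it adds to the flow

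$$-\frac{\hbar^2t^3}{6}\int_{\alpha_i\ge0}d^3\alpha\;\delta\Big(1-\sum_i\alpha_i\Big)\,\Gamma^{(3)}_{a_1a_2a_3}\,\Gamma^{(3)}_{b_1b_2b_3}\prod_{i=1}^3\big(e^{-t(1-\alpha_i)\Gamma''}\big)_{a_ib_i}.\tag{3.4}$$

This is the region in which the three proper times satisfy the triangle inequalities. At three loops there are four graphs: the tetrahedron, the square with two opposite edges doubled, the triangle with two edges doubled, and four parallel edges.

As a check, take four parallel edges with $\mathcal H=1$, for which the full proper-time integral equals one. The flow generates this graph by three one-loop steps, by (3.4) followed by a one-loop step, or directly. The three contributions are

$$6\int_0^\infty\! dt\,te^{-3t}+4\int_0^\infty\! dt\,t^2e^{-3t}+\frac12\int_0^\infty\! dt\,t^3e^{-3t}=\frac{18+8+1}{27}=1 .$$

### b. general smearing function

Let $\rho_k$ be any bounded smearing function with bounded $k\partial_k\rho_k$, and let $\chi_k$ be given by (2.8). Define a weight $\omega_k$ recursively in the loop number by

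$$\omega_k(G)=k\partial_k\chi_k(G)-\sum_{\emptyset\ne\gamma\ne E}\chi_k(\gamma)\,\omega_k(G/\gamma),\tag{3.5}$$

with $\gamma$ bridgeless. Iteration gives a finite sum over chains of bridgeless subgraphs,

$$\omega_k(G)=\sum_{n\ge0}(-1)^n\sum_{\emptyset=\gamma_0\subsetneq\dots\subsetneq\gamma_n\subsetneq E}\ \Big[\prod_{j=1}^n\chi_k(\gamma_j/\gamma_{j-1})\Big]\;k\partial_k\chi_k(G/\gamma_n).\tag{3.6}$$

Eq. (3.5) states that $\chi_k*\omega_k-\chi_k=k\partial_k\chi_k$. Since $T_aS-S$ is linear in $a$, eq. (2.9) gives $k\partial_k\Gamma_k=T_{\omega_k}\Gamma_k-\Gamma_k$. Written out,

$$\boxed{\;\begin{aligned}k\partial_k\Gamma_k={}&-\frac\hbar2\int_0^\infty\frac{ds}s\,(k\partial_k\rho_k)\,{\rm Tr}\big(e^{-s\Gamma_k''}-e^{-s\mathcal H_0}\big)\\&-{\sum_G}'\frac{\hbar^L}{|{\rm Aut}\,G|}\int d^Es\;\omega_k(G,s)\,A_G[\Gamma_k](s).\end{aligned}\;}\tag{3.7}$$

The first line is (1.2). The weights in the second line depend on $\rho_k$ but not on the theory. The solution runs from $S$, where $\rho_k=0$, to the full effective action, where $\rho_k=1$.

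At two loops the figure-eight weight vanishes. The sunset weight is

$$\omega_k=k\partial_k\big[\rho_k(\tau_1)\rho_k(\tau_2)\big]-\sum_{\rm cyclic}\rho_k(s_1+s_2)\,k\partial_k\rho_k(s_3),\tag{3.8}$$

with $\tau_1,\tau_2$ given by (2.4).

## IV. MOMENTUM CUTOFF AND GAUGE SYMMETRY

We now pass to the continuum. Consider

$$S=\int_x\Big[\tfrac12(D_\mu\Phi)^2+V(\Phi)\Big],\qquad\mathcal H=-D^2+V''(\Phi),$$

where $V$ is smooth and invariant, $\Phi$ lies in an orthogonal representation of the gauge group, and the background gauge field is smooth but otherwise arbitrary.

A gauge transformation acts on every index of $S^{(n)}$ and $e^{-s\mathcal H}$ by the same orthogonal operator. Each $A_G(s)$ is therefore invariant at fixed $s$. The weights depend only on $s$, so $\Gamma_k$ is invariant, and so is each separate term of (3.3) and (3.7). Truncating the flow to any set of graphs preserves the symmetry.

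For finiteness, take $\Phi$ bounded, with $V''(\Phi(x))\ge\mu^2$ and $k^2+\mu^2>0$. The diamagnetic inequality [17] states that

$$\big\|\langle x|e^{-s\mathcal H}|y\rangle\big\|\le(4\pi s)^{-d/2}\,e^{-\mu^2s-(x-y)^2/4s}.\tag{4.1}$$

Integrate over the positions of all vertices but one. The resulting density $\mathcal A_G$ of $A_G$ is bounded by $C_G\,(4\pi)^{-dL/2}U_G^{-d/2}e^{-\mu^2s(E)}$. The constant $C_G$ depends only on the size of the vertices and the number of field components.

Now insert Liao's function (1.1) into (2.8) and use $s(E)=\sum_i\tau_i$. This gives

$$\chi_k\,|\mathcal A_G|\le C_G\left(\frac{\prod_i\tau_i}{U_G}\right)^{d/2}\prod_{i=1}^L\int_{p_i}'e^{-\tau_i(p_i^2+\mu^2)}.\tag{4.2}$$

The smearing factors have produced $L$ momenta, each restricted to the shell $k<|p_i|<\Lambda$. By (C), the ratio in front of them is at most one. Consequently

$$\int d^Es\;\chi_k\,|\mathcal A_G|\le C_G\,\frac{\big(\int_p'1\big)^L}{(k^2+\mu^2)^{|E|}}.\tag{4.3}$$

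This has the form of the elementary bound for a graph with a sharp momentum cutoff. It covers all subdivergences, and it is uniform in the gauge field.

For a constant one-component field without gauge field, (4.2) is an equality with $\mu^2=V''$. If moreover every edge of $G$ lies on exactly one circuit, the $\tau_i$ are the circumferences of the circuits and $U_G=\prod_i\tau_i$. Doing the $s$ integrals first then gives exactly the graph with a sharp momentum cutoff. The one-loop equivalence of [4] thus extends to all daisy and superdaisy graphs.

The flow equation is finite for the same reason. Both $\rho_k(\tau)$ and $|k\partial_k\rho_k(\tau)|$ are bounded by a constant times $\tau^{d/2}e^{-k^2\tau}$. By (C) and (2.7), every term in (3.5) and (3.6) is bounded by a constant times $U_G^{d/2}e^{-k^2s(E)}$. The graph integrals rearranged in deriving (3.7) therefore converge absolutely, and (3.7) holds in the continuum at every order for finite $\Lambda$.

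## V. OPERATOR CUTOFF AND UNIVERSALITY

We next ask whether a suitable smearing function could make the second line of (3.7) unnecessary for universal quantities. Set $\hbar=1$ and $t=k^{-2}$, and write $\rho_k(s,\infty)=\int_{x>s/t}d\nu(x)$. Up to a constant, (1.2) becomes

$$t\partial_t\Gamma=-\tfrac12{\rm Tr}\,F(t\Gamma''),\qquad F(q)=\int_0^\infty d\nu(x)\,e^{-qx}.\tag{5.1}$$

We call the smearing function *admissible* if the real measure $\nu$, which may have either sign, satisfies

$$\int d\nu=1,\qquad\int\big(x+x^{-1}\big)\,|d\nu(x)|<\infty.\tag{5.2}$$

In $d=4$, the moment of $x^{-1}$ makes the flow of the mass ultraviolet finite. The moment of $x$ makes the flow of the $\Phi^6$ coupling infrared finite in the massless theory.

The class contains the sharp cutoff $d\nu=\delta(x-1)dx$ and all profiles $d\nu\propto x^{m-1}e^{-x}dx$ with $m>1$. Eq. (1.1) is the case $m=d/2$. A field-independent wavefunction factor in the cutoff changes only the relation between $t$ and $k$, at an order that does not matter below.

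### a. scaling dimensions

Consider the critical $\lambda\Phi^4/4!$ theory in $d=4-\epsilon$, with $g=\lambda/16\pi^2$. At one loop (5.1) gives $\beta=-\epsilon g+3g^2$ for every $\nu$, so $g_*=\epsilon/3+O(\epsilon^2)$. Coefficients of $g^2$ in anomalous dimensions may then be computed in $d=4$.

Add to the inverse propagator an infinitesimal term $\kappa\,(n\cdot p)^j$, with $n^2=0$ and even $j\ge2$. This couples to the twist-two operator of spin $j$. Up to total derivatives, no other operator has the same spin and canonical dimension, so there is no degenerate mixing. Its scaling dimension is $d-2+j+\gamma_j$, and the true values are [1]

$$\eta^{\rm WF}=\frac{\epsilon^2}{54},\qquad\gamma_j^{\rm WF}=\frac{\epsilon^2}{54}\Big(1-\frac6{j(j+1)}\Big),\tag{5.3}$$

up to $O(\epsilon^3)$.

Through order $g^2$, only the sunset contributes momentum dependence to the two-point function. Iterating (5.1) from $t_0$ produces this graph from an inner loop of length $s_1+s_2=x't'$, closed at a later time $t''$ by a line of length $s_3=xt''$. In the normalization of (2.1), its weight is therefore

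$$W_t=\sum_{\rm cyclic}\int d\nu(x)\,d\nu(x')\;\mathbf 1\Big[t_0<\frac{s_1+s_2}{x'}<\frac{s_3}x<t\Big].\tag{5.4}$$

Put $U=s_1s_2+s_2s_3+s_3s_1$, $\bar s=s_1s_2s_3/U$ and $y_i=\bar s/s_i$, so that $\sum_iy_i=1$. In the Gaussian loop integral, line $i$ carries mean momentum $y_ip$. Since $n^2=0$, the average of $(n\cdot p_i)^j$ is $(y_i\,n\cdot p)^j$. The sunset contribution to the two-point function is thus

$$-\frac{g^2}6\int\frac{d^3s}{U^2}\,W_t\,e^{-\bar sp^2}\Big[1-\kappa\,(n\cdot p)^j\,\bar s\sum_iy_i^{\,j-1}\Big].\tag{5.5}$$

We have $\bar s\,U^{-2}d^3s=(d\bar s/\bar s)\,d^2y$, where $d^2y$ is the measure of total mass $\frac12$ on the simplex. The derivative $t\partial_t$ removes the integral over $\bar s$. For $t_0\to0$, the coefficients $Z$ of $p^2$ and $\kappa$ of $(n\cdot p)^j$ then obey

$$t\partial_t\ln Z=\frac{g^2}6M_1,\qquad t\partial_t\ln\kappa=\frac{g^2}2M_j,\qquad M_j=\int d^2y\;y_1^{\,j-1}\,W,\tag{5.6}$$

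where

$$W=\int d\nu(x)\,d\nu(x')\sum_{i=1}^3\mathbf 1[u_i>b],\qquad u_i=\frac{s_i}{s_1+s_2+s_3},\qquad b=\frac x{x+x'}.\tag{5.7}$$

Since $Z\propto k^{-\eta}$ and $\kappa/Z\propto k^{\gamma_j}$,

$$\eta=\frac{\epsilon^2}{27}M_1,\qquad\gamma_j=\frac{\epsilon^2}{27}\big(M_1-3M_j\big).\tag{5.8}$$

For the completed flow, $W_t$ is replaced by $\rho_k(\tau_1)\rho_k(\tau_2)$. At $\Lambda=\infty$ this goes from one to zero along every ray in $s$, so $W=1$. Then $M_j=1/[j(j+1)]$, and (5.3) is recovered for every profile and every spin.

For the uncompleted flow we examine large $j$. Parameterize

$$y=\frac{(1,\;zv,\;z(1-v))}{1+z},\qquad u=\frac{(zw,\;1-v,\;v)}{1+zw},\qquad w=v(1-v),$$

so that

$$M_j=\int_0^\infty\frac{z\,dz}{(1+z)^{j+2}}\int_0^1dv\;W.\tag{5.9}$$

Fix $b$ and $z$. The function $u_3$ increases with $v$. The set where $u_3>b$ therefore has length $1-v_b$, where

$$v_b-b=z\,b\,v_b(1-v_b).$$

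The same holds for $u_2$ by symmetry. Since $u_1<z/4$, the length $N_b$ of the set where $u_1>b$ vanishes for $z<4b$, and it never exceeds $z/4b$.

The measure $d\nu\,d\nu'$ is symmetric under $b\to1-b$, so $2(1-b)$ integrates to one. Hence

$$\frac1z\Big(\int_0^1dv\,W-1\Big)=\int d\nu\,d\nu'\Big[\frac{N_b}z-2b\,v_b(1-v_b)\Big].\tag{5.10}$$

The bracket is bounded in absolute value by $\frac1{4b}+\frac12$. This is integrable by (5.2), because $1/b=1+x'/x$. As $z\to0$ the bracket tends to $-2b^2(1-b)$. By dominated convergence and the symmetry in $b$, (5.10) is bounded and tends to $-c$, where

$$c=\int d\nu(x)\,d\nu(x')\,\frac{xx'}{(x+x')^2}=\int_0^\infty dq\;q\,F'(q)^2>0.\tag{5.11}$$

The second form follows from $(x+x')^{-2}=\int_0^\infty dq\,q\,e^{-q(x+x')}$. It cannot vanish, since $F(0)=1$ and $F(\infty)=0$.

At large $j$ the integral (5.9) concentrates at $z\sim1/j$, which gives

$$M_j=\frac1{j(j+1)}-\frac{2c}{j^3}+o(j^{-3}).$$

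The terms of order $\epsilon^2$ therefore satisfy

$$\boxed{\;\gamma_j-\gamma_j^{\rm WF}=\big(\eta-\eta^{\rm WF}\big)+\frac{2\epsilon^2}{9j^3}\Big[\int_0^\infty dq\;q\,F'(q)^2+o(1)\Big],\qquad j\to\infty.\;}\tag{5.12}$$

If $\eta$ is wrong, the first term makes $\gamma_j$ wrong for all large $j$. If $\eta$ is right, the second term does. *For every admissible smearing function, the proper-time flow thus gives incorrect scaling dimensions at order $\epsilon^2$ for all but finitely many even spins.*

These operators are not redundant, so their dimensions are unchanged by quasi-local field redefinitions. Eq. (5.1) therefore cannot be an exact Wilsonian flow with a quasi-local blocking map either. This does not contradict the formal construction of Bonanno et al. [7], which does not impose locality.

### b. two-loop coefficients

For the sharp cutoff, $W=1$ where a triangle inequality fails and $W=0$ elsewhere. Define

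$$I=\int_0^1\frac{dv}{1+w}=\frac4{\sqrt5}\ln\frac{1+\sqrt5}2=0.8608\ldots$$

Integration by parts gives $\int_0^1 dv\,(1+w)^{-2}=\frac25(1+I)$ and $\int_0^1 dv\,\ln(1+w)=\frac52I-2$. With $s=t\,(\xi v,\,\xi(1-v),\,1)$ we find

$$M_1=3\int_0^1dv\int_0^1d\xi\,\frac w{(1+\xi w)^3}=\frac{9-6I}{10}.\tag{5.13}$$

Thus $\eta=\frac13M_1g^2\approx0.1278\,g^2$, which is the number reported in [6].

Now take $d\nu=\frac12[\delta(x-1)+\delta(x-X)]dx$. As $X$ runs from $1$ to $\infty$, $M_1$ moves continuously from the value (5.13), about $0.384$, to half that value plus $\frac38$, about $0.567$. Some admissible profile therefore has $M_1=\frac12$ and the correct $\eta$. This is why (5.12) is needed.

Finally we test the completed flow on the two-loop $\beta$ function, which involves subdivergences. Evaluate (2.1) with the sharp weight for a constant field in $d=4$, with critical bare mass squared $-g/2t_0$. Write $\mathcal L=\ln(t/t_0)$ and drop terms that vanish with $t_0/t$. The quartic coupling is

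$$g_t=g-\tfrac32g^2\mathcal L+\tfrac34g^3(\mathcal L^2-1)+g^3\int d^3s\;\chi_{t_0,t}\,\frac{s_1+s_2+s_3}{U^2}.\tag{5.14}$$

The third term combines the figure-eight with the mass insertion.

The region generated by the one-loop term of the flow contributes to $t\partial_t$ of the last integral

$$3\int_0^1dv\int_{t_0/t}^1\frac{d\xi}\xi\,\frac{1+\xi}{(1+\xi w)^2}=3\mathcal L+3\int_0^1dv\Big[\frac{1-w}{1+w}-\ln(1+w)\Big]=3\mathcal L+3-\tfrac32I.\tag{5.15}$$

The new term (3.4) contributes

$$3\int_0^1ds_1\int_{1-s_1}^1ds_2\,\frac{1+s_1+s_2}{(s_1+s_2+s_1s_2)^2}=\frac32\int_0^1\frac{ds_1}{1+s_1-s_1^2}=\tfrac32I.\tag{5.16}$$

Here the longest edge has been scaled to one. The logarithm left by the $s_2$ integral was integrated by parts, using $(s_1-1)/[2(1+s_1)]$ as the primitive of $(1+s_1)^{-2}$.

Let $B$ be the constant that accompanies $3\mathcal L$. For $g_R=g_t/Z^2$, eqs. (5.6) and (5.14) give

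$$k\partial_kg_R=3g_R^2-\big(2B-\tfrac23M_1\big)g_R^3.\tag{5.17}$$

In the completed flow, $I$ cancels between (5.15) and (5.16). Then $B=3$ and $M_1=\frac12$, and the two-loop coefficient takes its universal value $-17/3$. The uncompleted flow gives $(13I-27)/5\approx-3.16$ instead.

These formulas also explain the agreement found in [6,8]. Treating the inner loop as local amounts to replacing $1+\xi w$ by $1$ in (5.13) and (5.15). This happens to give $M_1=\frac12$ and $B=3$. For these two numbers, the error of that approximation equals the omitted term (3.4).

## VI. SUMMARY AND DISCUSSIONS

We have extended the operator cutoff to all orders by smearing each loop time of a graph. The resulting action obeys the closed equation (3.7), whose first term is the proper-time flow. For a sharp cutoff the remaining terms are the graphs without cut vertices, each integrated over the Newton polytope of its Symanzik polynomial. With the smearing function (1.1), every order is gauge invariant and obeys a momentum cutoff bound. By (5.12), no admissible choice of smearing function can replace the additional terms.

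The scope of these results is as follows. Exactness holds order by order in $\hbar$, and we make no claim about convergence of the series. Finiteness in the continuum was proved at fixed $\Lambda$, while removal of the cutoff was examined only through two loops. The gauge field was a background field, and the BRS identities of a quantized gauge field were not studied. The obstruction (5.12) applies to flows of the form (5.1), and does not cover cutoffs containing a field-dependent $Z_k(\Phi)$ or flows with added nonlinear field redefinitions.

For applications, the first correction to the sharp proper-time flow is the single term (3.4). It uses only the Hessian and the cubic vertex of the running action, and it makes the flow exact through two loops.

## REFERENCES

[1] K. G. Wilson and J. Kogut, *Phys. Rep.* **12** (1974) 75.

[2] F. J. Wegner and A. Houghton, *Phys. Rev.* **A8** (1973) 401; C. Wetterich, *Phys. Lett.* **B301** (1993) 90.

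[3] M. Oleszczuk, *Z. Phys.* **C64** (1994) 533.

[4] S.-B. Liao, *Phys. Rev.* **D53** (1996) 2020, hep-th/9501124.

[5] D. F. Litim and J. M. Pawlowski, hep-th/0111191 and hep-th/0202188.

[6] D. Zappalà, hep-th/0202167.

[7] S. P. de Alwis, *JHEP* **03** (2018) 118; A. Bonanno, S. Lippoldt, R. Percacci and G. P. Vacca, arXiv:1912.08135. For a related proposal see S. Abel and L. Heurtier, arXiv:2311.12102.

[8] G. Giacometti, D. Rizzo and D. Zappalà, arXiv:2510.04896.

[9] A. Bonanno and R. Ferrero, arXiv:2610.27063.

[10] C. Wetterich, arXiv:2403.17523.

[11] M. Bakr and T. Zhang, arXiv:2608.11721.

[12] R. Jackiw, *Phys. Rev.* **D9** (1974) 1686.

[13] G. Kishi and Y. Kajitani, *IEEE Trans. Circuit Theory* **16** (1969) 323; S. Fujishige, *Math. Oper. Res.* **5** (1980) 186; G. Harder and M. S. Narasimhan, *Math. Ann.* **212** (1975) 215.

[14] J. Edmonds, *Math. Programming* **1** (1971) 127.

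[15] K. Schultka, arXiv:1806.01086; E. Panzer, arXiv:1908.09820.

[16] A. Connes and D. Kreimer, *Commun. Math. Phys.* **216** (2001) 215; D. Kreimer, arXiv:0902.1223.

[17] H. Hess, R. Schrader and D. A. Uhlenbrock, *Duke Math. J.* **44** (1977) 893.
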